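# Universal invariants of every finite order for spherical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowik constructed an explicit universal invariant of order one for spherical curves. We construct an explicit universal invariant of order $n$ for every $n$. We also determine the graded pieces of the order filtration by showing that every weight system is integrable. The corresponding results hold for planar curves, and for long curves with values in any abelian group.

## 1. Introduction

### 1.1. Setting

We consider three kinds of curves.

- A *spherical curve* is an immersion $S^1\to\Omega=S^2$.
- A *planar curve* is an immersion $S^1\to\Omega=\mathbb R^2$.
- A *long curve* is an immersion $[0,1]\to D^2$ taking $(0,1)$ into $\Omega=\operatorname{int}D^2$. Its ends are two fixed distinct boundary points, with fixed velocities transverse to the boundary.

In each case $\Omega$ is oriented, and $\mathcal C$ is the space of curves with the $C^\infty$ topology. A curve is *stable* if its only multiple points are transverse double points. An *invariant* is a locally constant function from the stable curves to an abelian group $W$.

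A *generic singularity* is a quadratic tangency of two branches, or a triple point with pairwise transverse branches. It has a positive and a negative resolution [A]. If $c$ has $n$ generic singularities and is otherwise stable, put
$$f^{(n)}(c)=\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,f(c_\varepsilon),$$
where the $c_\varepsilon$ are the resolutions of $c$. The invariant $f$ has *order $n$* if $f^{(n+1)}=0$. These invariants form a group $V_n=V_n(W)$.

An invariant $F$ of order $n$ is *universal* if every invariant of order $n$ equals $\phi\circ F$ for a unique linear map $\phi$.

**Convention.** Unless stated otherwise, $W$ is a $\mathbb Q$-vector space for spherical and planar curves, and any abelian group for long curves.

### 1.2. Previous results

For a stable spherical curve, Nowik defines
$$f^X(c)=\sum_vX_{a(v),b(v)},\qquad f^Y(c)=\sum_RY_{d(R)}.$$
The first sum is over double points. The integers $a(v),b(v)$ record the regular homotopy classes of the two arcs of $c$ outside a small disc around $v$. The second sum is over complementary regions, and $d(R)$ is minus the Whitney index of $c$ in $S^2-\{p\}$, for $p\in R$.

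**Theorem (Nowik [N1, Theorem 4.4]).** *The invariant $f^X+f^Y$, with values in the rational span of its image, is a universal invariant of order one.*

He also describes this span by four equations. In [N2], using a theorem of Kazarian, he gives a universal invariant of order one for planar curves.

In higher orders, there are theories which use only one kind of singularity, such as Goryunov's for direct tangencies [G] and Vassiliev's for triple points [V]. There are also particular families of invariants, due to Polyak [P], Ito [I] and, recently, Cheng, Tian and Yuan [CTY]. I know of no earlier universal formula for $V_n$, or determination of $V_n/V_{n-1}$, for any $n\ge2$.

For knots, Goussarov, Polyak and Viro [GPV] proved that every integer Vassiliev invariant of order $n$ of long knots has a Gauss diagram formula with at most $n$ arrows. Our results are an analogue for curves, with a different proof.

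### 1.3. New results

Consider pairs $(c,S)$, where $S$ is an unordered set of $n$ transverse double points of $c$, each with exactly two preimages. Away from $S$, the immersion $c$ is arbitrary. An *$n$-diagram* is a path component $[c,S]$ of the space of these pairs. Let $\mathcal D_n$ be the set of $n$-diagrams.

Concretely, remove small discs around the points of $S$. The diagram records the remaining $2n$ arcs up to regular homotopy in the complement of the discs, and up to ambient isotopy of the whole picture. In particular $\mathcal D_0=\pi_0\mathcal C$.

For stable $c$ and $w:\mathcal D_n\to W$, define
$$\Phi_n(c)=\sum_{|S|=n}[c,S]\in\mathbb Z[\mathcal D_n],\qquad \langle w,c\rangle=\sum_{|S|=n}w[c,S].$$
Both sums are over sets of double points of $c$. For spherical curves, $\mathcal D_1=\mathbb Z^2$ and $\Phi_1=f^X$.

**Theorem A.** *For every $n\ge1$, the invariant*
$$F_n=f^Y+\Phi_1+\Phi_2+\dots+\Phi_n,$$
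*with values in the rational span of its image, is a universal invariant of order $n$ of spherical curves.*

Thus no term involving regions is needed beyond Nowik's $f^Y$. Theorem A follows from a structure theorem, for which we need two more definitions.

**Weight systems.** Let $\mathcal S_n$ be the set of path components of the space of pairs $(c,P)$, where $P$ is an unordered set of $n$ generic singularities of $c$. Again $c$ is arbitrary elsewhere.

Suppose that $c$ has a set $P$ of $n-1$ generic singularities, and one further point of one of these types:

- a cubic tangency of two branches;
- a quadratic tangency crossed by a third, transverse branch;
- a point with four pairwise transverse branches.

Unfold this point with two parameters. In the first case, add $s_1+s_2x$ to one branch, written as a graph. In the other cases, displace two mutually transverse branches. A small generic loop around $0$ in the parameter plane meets curves $c_j$ with a generic singularity $q_j$ near the point. Let $\epsilon_j=\pm1$ be the signs of these crossings.

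A *weight system* is a function $\sigma:\mathcal S_n\to W$ such that, in all these situations,
$$\sum_j\epsilon_j\,\sigma[c_j,P\cup\{q_j\}]=0.\tag{1}$$
Let $\mathcal W_n$ be the group of weight systems. By Lemma 2.1 below, $f\mapsto f^{(n)}$ embeds $V_n/V_{n-1}$ in $\mathcal W_n$, and there is a homomorphism
$$\partial:W^{\mathcal D_n}\to\mathcal W_n,\qquad \partial w=\langle w,\cdot\rangle^{(n)}.$$

**Edge relations.** Let $\mathcal E_n$ be the set of path components $[c,S',q]$ of the space of curves with a set $S'$ of $n-1$ marked transverse double points and one marked simple point $q$. For $u:\mathcal E_n\to W$ and a transverse double point $v$, put
$$\operatorname{div}_vu(c,S')=u[c,S',q_1]+u[c,S',q_2]-u[c,S',q_3]-u[c,S',q_4].$$
Here $q_1,q_2$ lie near $v$ on the outgoing half-edges, and $q_3,q_4$ lie near $v$ on the incoming ones. Define
$$\delta:W^{\mathcal E_n}\to W^{\mathcal D_n},\qquad \delta u[c,S]=\sum_{v\in S}\operatorname{div}_vu(c,S-\{v\}).$$

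**Theorem B.**

1. *The map $\partial$ is surjective for spherical curves when $n\ge2$, and for planar and long curves when $n\ge1$. In these cases $V_n/V_{n-1}\cong\mathcal W_n$.*
2. *For spherical curves with $n\ge3$, and long curves with $n\ge1$, we have $\ker\partial=\operatorname{im}\delta$. Hence*
$$V_n/V_{n-1}\cong W^{\mathcal D_n}/\delta\big(W^{\mathcal E_n}\big).$$

The spherical restriction $n\ge3$ in part 2 is necessary (Remark 6.2).

**Corollary C.** *Every invariant of order $n$ of planar or long curves has the form $\sum_{k=0}^n\langle w_k,\cdot\rangle$, with $w_k:\mathcal D_k\to W$. So $\Phi_0+\dots+\Phi_n$, with values in the span of its image, is universal over $\mathbb Q$ for planar curves and over $\mathbb Z$ for long curves.*

*Every invariant of order $n$ of spherical curves, with values in any abelian group, is given by such a formula after the curve is cut open at a base point.*

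The proof follows Vassiliev's general idea of studying the discriminant. We identify $\mathcal W_n$ with a cohomology group of the space of curves with $n$ marked points in $\Omega$, and compute it by a Mayer–Vietoris spectral sequence. The unwanted terms vanish mainly because of a rigidity property of arcs in surfaces of genus zero (Lemma 4.1).

## 2. Derivatives

**Lemma 2.1.**

(a) *If $f\in V_n$, then $f^{(n)}$ is a well-defined element of $\mathcal W_n$.*

(b) *If $w:\mathcal D_n\to W$, then $\langle w,\cdot\rangle\in V_n$. If the resolutions of $n$ singularities $P$ of $c$ are made in disjoint small discs $D_i$, then*
$$\partial w[c,P]=\sum_{\varepsilon}\varepsilon_1\cdots\varepsilon_n\sum_{v_1,\dots,v_n}w[c_\varepsilon,\{v_1,\dots,v_n\}],\tag{2}$$
*where $v_i$ runs over the double points of $c_\varepsilon$ in $D_i$.*

*Proof.* (a) Each class in $\mathcal S_n$ has a representative that is stable outside $P$. A path between two such representatives can be perturbed, away from the marked points, so that it meets further singularities at only finitely many moments, with one generic singularity each time. At these moments $f^{(n)}$ jumps by $\pm f^{(n+1)}=0$. So $f^{(n)}$ is a function on $\mathcal S_n$.

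To check (1), we may take $c$ stable away from the specified points. The sum is then the total change of $f^{(n-1)}$ around a loop, which is zero.

(b) Take a curve with $m\ge n$ singularities, and expand the $m$-th derivative as a sum over pairs $(\varepsilon,S)$. If $S$ misses some disc $D_i$, reverse $\varepsilon_i$ for the least such $i$. This involution preserves $[c_\varepsilon,S]$ and reverses the sign. For $m=n+1$ all terms cancel. For $m=n$ the remaining terms are those in (2). ∎

## 3. The space of marked curves

Fix $n\ge1$. Let $\operatorname{Conf}_n(\Omega)$ be the ordered configuration space, and put
$$M=\mathcal C\times\operatorname{Conf}_n(\Omega).$$
Let $G$ be $SO(3)\times S^1$, $SO(2)\times S^1$ or the trivial group, in the spherical, planar and long cases respectively. The first factor rotates $\Omega$, and $S^1$ rotates the parameter. The group $\Gamma=G\times S_n$ acts on $M$. Write $W^-$ for $W$ twisted by the sign character of $S_n$.

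### 3.1. Standard tools

We write $H_\Gamma^*$ for Borel equivariant cohomology. For a closed set $C$, we write $H^*(X|C)=H^*(X,X-C)$.

**Supports.** For closed sets $C'\subset C$, the exact sequence of a triple relates $H^*(X|C')$, $H^*(X|C)$ and $H^*(X-C'\,|\,C-C')$. So a filtration of the support gives a spectral sequence.

**Thom isomorphism.** Suppose $Z\subset X$ is closed and locally flat of codimension $d$. This means that $(X,Z)$ is locally $(Z\times\mathbb R^d,Z\times0)$. For closed $C\subset Z$,
$$H^j(X|C)\cong H^{j-d}(Z|C),$$
with coefficients on the right twisted by the normal orientation. The same holds equivariantly. Finite dimension is not needed. Our spaces are metrizable and locally contractible, and the local cohomology sheaves along $Z$ are concentrated in degree $d$.

**Mayer–Vietoris.** Let $\Gamma'=G\times\Pi$ act on $X$, with $\Pi$ finite. Suppose $\Pi$ permutes $G$-invariant open sets $A_1,\dots,A_m$, and let $C$ be closed and invariant. Put $A_T=\bigcap_{i\in T}A_i$ and $A_\emptyset=X$. There is a spectral sequence
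$$E_1^{k,j}=\bigoplus_T H^j_{\Gamma'_T}(A_T\,|\,C\cap A_T;\,L\otimes\operatorname{sgn}_T)\ \Longrightarrow\ H^{k+j}_{\Gamma'}\Big(X\,\Big|\,C-\bigcup_iA_i;\,L\Big).\tag{MV}$$
Here $T$ runs over orbit representatives of $k$-element subsets, $\Gamma'_T$ is the stabilizer, and $\operatorname{sgn}_T$ is the sign of its action on $T$.

This is the spectral sequence of the augmented alternating Čech complex of relative singular cochains on $E\Gamma'\times_GX$. Taking $\Pi$-invariants is exact there because $\Pi$ acts freely. After forgetting equivariance, the edge map from the column $k=m$ is, up to sign, the composite of $m$ connecting homomorphisms.

**Smale's theorem [S].** Taking tangent directions is a weak homotopy equivalence from the space of immersed circles in a surface to the free loop space of its tangent circle bundle. The same holds for immersed arcs with fixed germs at the ends and the corresponding path space.

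### 3.2. Strata

Let a curve $c$ have $k$ branches through $p\in\Omega$. For $r=1,2$, let $\ell_r$ be the number of distinct $r$-jets at $p$ among these branches, regarded as unparametrized, unoriented curves. Put
$$\kappa(c,p)=k+(k-\ell_1)+(k-\ell_2).$$
The small values have the following meanings.

| $\kappa$ | The point $p$ is |
|---|---|
| 0 | off the curve |
| 1 | a simple point |
| 2 | a transverse double point |
| 3 | a generic singularity |
| 4 | one of the three types in (1), with contact of order higher than cubic also allowed in the first type |

On $M$, put $\kappa_i=\kappa(c,p_i)$. For $J=(j_1,\dots,j_n)$, let $M_J=\{\kappa_i=j_i\text{ for all }i\}$.

**Lemma 3.1.** *Each $\kappa_i$ is upper semicontinuous. Prescribing the values of some of the $\kappa_i$ defines a locally flat subset of $M$, whose codimension is the sum of those values.*

*Proof.* Choose coordinates near $p$ in which the $k$ branches are graphs. For a nearby pair $(c',p')$ with $p'=(x_0,y_0)$, let $y=\varphi_j(x)$ be the corresponding branches. Put
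$$a_j=\varphi_j(x_0)-y_0,\qquad b_j=\varphi_j'(x_0),\qquad e_j=\varphi_j''(x_0).$$
Adding cut-off quadratic polynomials in $x-x_0$ to the separate branches translates these $3k$ numbers independently. So they are the coordinates of a factor $\mathbb R^{3k}$ in a local product decomposition.

Near $(c,p)$, each of the three summands of $\kappa$ can only decrease. All three are unchanged exactly when every $a_j$ remains zero and all equalities $b_j=b_l$ and $(b_j,e_j)=(b_l,e_l)$ persist. These amount to $\kappa$ independent linear equations. The constructions at different marked points are independent. ∎

We coorient the conditions $\kappa_i=1,2,3$ as follows.

- For $\kappa_i=1$, move $p_i$ across the branch from right to left.
- For $\kappa_i=2$, move $p_i$ in the oriented surface $\Omega$.
- For $\kappa_i=3$, use the ball $B_i=[-1,1]\times D_i$. Its first coordinate resolves the singularity from negative to positive, and its second moves $p_i$ in a small disc $D_i$.

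Transversality is read off from the coordinates above. At a tangency the normal coordinates are $a_1,a_2,b_1-b_2$, and one uses $e_1\ne e_2$.

Define
$$U_i=\{\kappa_i\le2\},\qquad O=\{\kappa_i\ge1\text{ for all }i\},\qquad \Delta=\{\kappa_i\ge3\text{ for all }i\}.$$
The $U_i$ are open, $O$ is closed, and $\Delta=O-\bigcup_iU_i$.

**Lemma 3.2.** *We have $H^j_\Gamma(M|\Delta;W^-)=0$ for $j<3n$. Evaluation on the normal balls $B_1\times\dots\times B_n$ gives an isomorphism*
$$H^{3n}_\Gamma(M|\Delta;W^-)\cong\mathcal W_n.$$

*Proof.* First ignore $\Gamma$. The stratification is locally finite, and the strata of $\Delta$ have codimension at least $3n$. The Thom isomorphism gives vanishing below degree $3n$, and an exact sequence
$$0\to H^{3n}(M|\Delta;W)\to H^0(M_{(3,\dots,3)};W)\to\bigoplus_iH^0(M_{(3,\dots,4,\dots,3)};W\otimes\mathrm{or}).$$
On each component, the last map is computed by intersecting the boundary of any small normal ball with $M_{(3,\dots,3)}$.

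Each component of $M_{(4,3,\dots,3)}$ contains a point where $p_1$ has one of the three types in (1). At such a point a normal ball is
$$(B\times D_1)\times B_2\times\dots\times B_n,$$
where $B$ is the parameter disc of the unfolding. Choose $B$ so small that no multiple point lies on $\partial D_1$. The boundary of the ball then meets $\Delta$ exactly at the points $(c_j;q_j,p_2,\dots,p_n)$ appearing in (1). By our choice of coorientation, the intersection signs are the $\epsilon_j$, up to a common sign. So the kernel consists of the functions satisfying (1), with ordered marked points.

In this lowest degree, equivariant cohomology is the subgroup invariant under $\pi_0\Gamma=S_n$. Permuting the three-dimensional balls $B_i$ changes the orientation by the sign of the permutation, which cancels the twist in $W^-$. The invariant elements are therefore the symmetric functions satisfying (1). ∎

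Write $[k]=\{1,\dots,k\}$ and $\Gamma_k=G\times S_k\times S_{n-k}$. Applying (MV) to the $U_i$, with support $O$, gives our main spectral sequence:
$$E_1^{k,j}=H^j_{\Gamma_k}\big(U_{[k]}\,|\,O\cap U_{[k]};\,W^-\otimes\operatorname{sgn}_{[k]}\big)\ \Longrightarrow\ H_\Gamma^{k+j}(M|\Delta;W^-),\qquad 0\le k\le n.\tag{3}$$

## 4. Rigidity and a dimension bound

Let $\operatorname{Mod}(\Sigma)$ denote the mapping class group fixing the boundary pointwise and fixing each puncture.

**Lemma 4.1.** *Let $\Sigma$ be a compact connected surface of genus zero with nonempty boundary, with at most one interior point removed. Let $\gamma_1,\dots,\gamma_s$ be paths with ends on $\partial\Sigma$. Suppose that the graph whose vertices are the boundary circles, and whose edges are these paths, is connected. If $\varphi\in\operatorname{Mod}(\Sigma)$ preserves each $\gamma_j$ up to homotopy relative to its ends, then $\varphi=1$.*

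*Proof.* Choose $x_0\in\partial\Sigma$, and let $\pi=\pi_1(\Sigma,x_0)$. This is a free group. Let $H\subset\pi$ be the subgroup fixed by $\varphi_*$.

Every boundary point can be reached from $x_0$ by a concatenation of boundary arcs and paths $\gamma_j^{\pm1}$. The homotopy class of such a path is preserved by $\varphi$. So $H$ contains a conjugate of every boundary loop. These loops generate $H_1(\Sigma;\mathbb Z)$, because the genus is zero and there is at most one puncture.

A subgroup that surjects onto the abelianization surjects onto every quotient by a term of the lower central series. Hence $\varphi_*$ acts trivially on all these quotients. By Magnus's theorem, the lower central series of a free group has trivial intersection [MKS, Chapter 5]. So $\varphi_*$ is the identity.

It follows that $\varphi$ preserves the homotopy class of every path between boundary points. Apply this to disjoint embedded arcs cutting $\Sigma$ into a disc or a once-punctured disc. The Alexander method [FM, §2.3] gives $\varphi=1$. ∎

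Now partition $[n]=A\sqcup R\sqcup N$, with $A\neq\emptyset$ in the spherical and planar cases. Define $Z\subset M$ by these conditions:

- for $i\in A$, the number $\kappa_i$ has a prescribed value in $\{1,2\}$;
- for $i\in R$, we have $\kappa_i=0$;
- for $i\in N$, there is no condition.

Put
$$q=\begin{cases}|N|+\max(|R|-1,0)&\text{for spherical and long curves},\\ |N|+|R|&\text{for planar curves}.\end{cases}$$

**Lemma 4.2.** *For spherical and planar curves, $H_G^j(Z;W)=0$ for $j>q$.*

*For long curves, let $Z_0$ be a component of $Z$, and let $\Pi\subset S_n$ preserve $A,R,N$ and $Z_0$. Then $H^j(Z_0/\Pi;L)=0$ for $j>q$ and every local system $L$.*

*Proof.* **Step 1: removing $G$.** For long curves, put $Z'=Z$ and $\Omega'=\Omega$.

For spherical curves, choose $a\in A$. Let $Z'\subset Z$ be the subspace where $c(0)=p_a$ is the north pole and $c'(0)$ lies in a fixed ray. The space
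$$\{(c,p,t):(c,p)\in Z,\ c(t)=p_a\}$$
is a finite $G$-equivariant cover of $Z$, and it is isomorphic to $G\times Z'$. By transfer, $H_G^*(Z;W)$ injects into $H^*(Z';W)$. Put $\Omega'=S^2-\{p_a\}$.

For planar curves, replace $SO(2)$ by the homotopy equivalent group of orientation-preserving isometries of $\mathbb R^2$, and make the same reduction with $p_a=0$. Then add the point $\infty$. This gives a spherical space $Z'$ with one more point in $R$, held at a fixed position. Letting that point vary over the contractible space $\Omega'$ does not change the homotopy type. So the planar case follows from the spherical case, and we omit it from now on.

**Step 2: a bundle.** Let $\mathfrak B$ be the space of configurations of the remaining marked points in the open disc $\Omega'$, with a tangent ray at each point indexed by $A$. Define $Z'\to\mathfrak B$ by recording the marked points and the direction of the first passage of $c$ through each of those indexed by $A$.

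Compactly supported diffeomorphisms of $\Omega'$ act on both spaces. The action on $\mathfrak B$ is transitive and has local sections. So the map is a fibre bundle.

The space $\mathfrak B$ is the product of a torus and a configuration space of the disc, so it is aspherical [FN]. Its fundamental group is a partly framed pure braid group, namely $\operatorname{Mod}(\Sigma)$. Here $\Sigma$ is obtained from $S^2$ or $D^2$ by removing small open discs around all points indexed by $A$, and removing the points indexed by $R\cup N$.

**Step 3: the fibre.** Fix the order of the passages through the points indexed by $A$, and the orientation sign of each marked crossing. These are discrete data. Given them, the passage times and velocities range over a contractible set.

Any compact family in the fibre can be normalized as follows. Move these times and velocities to standard values. Linearize the branches near the marked points, and near the ends of a long curve. Sufficiently small discs around the points now meet the curves only in these branches. Expand those discs to the chosen ones. The same construction works relative to a subfamily that is already standard.

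So the fibre is weakly equivalent to a disjoint union of products of spaces of immersed arcs. The arcs have fixed germs on $\partial\Sigma$, and lie in $\Sigma$ with the punctures $N$ filled in. The tangent circle bundle of this surface is aspherical. By Smale's theorem, every component of the fibre is weakly contractible.

Consequently each component of $Z'$ is aspherical. Its fundamental group is the subgroup of $\operatorname{Mod}(\Sigma)$ stabilizing a component of the fibre.

**Step 4: the stabilizer.** Obtain $\Sigma'$ from $\Sigma$ by filling in all punctures in $N$ and, if $R\ne\emptyset$, all but one of those in $R$. We have filled in $q$ punctures.

An element of the stabilizer preserves the homotopy classes of the arcs in $\Sigma'$. These arcs connect all the boundary circles, since they come from a single curve. By Lemma 4.1, the stabilizer lies in
$$\ker\big(\operatorname{Mod}(\Sigma)\to\operatorname{Mod}(\Sigma')\big)=\pi_1\operatorname{Conf}_q(\operatorname{int}\Sigma').$$
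By the Fadell–Neuwirth fibrations, this group is an iterated extension of $q$ free groups. So it and its subgroups have cohomological dimension at most $q$. This proves the first assertion, and the second when $\Pi=1$.

**Step 5: permutations in the long case.** The group $\Pi$ acts freely on $Z_0$ and on $\mathfrak B$. So $Z_0/\Pi$ is aspherical, and its fundamental group embeds in $\pi_1(\mathfrak B/\Pi)$. The latter is torsion-free, since $\mathfrak B/\Pi$ is a finite-dimensional aspherical manifold. By Serre's theorem [B, VIII.3.1], a torsion-free group has the same cohomological dimension as any subgroup of finite index. ∎

For spherical and planar curves, the bound persists when a finite permutation group and sign twists are added. Over $\mathbb Q$, this only passes to a direct summand.

## 5. The terms of the spectral sequence

### 5.1. The last column

**Proposition 5.1.** *We have $E_1^{n,2n}=W^{\mathcal D_n}/\operatorname{im}\delta$. The edge map*
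$$E_1^{n,2n}\to H^{3n}_\Gamma(M|\Delta;W^-)=\mathcal W_n$$
*is induced by $\partial$, up to a sign depending only on $n$.*

*Proof.* For $k=n$, the two sign twists in (3) cancel. The support $O\cap U_{[n]}$ is the union of the $M_J$ with $J\in\{1,2\}^n$. Filter it by codimension. By Lemma 4.2 with $q=0$, these strata have no equivariant cohomology in positive degrees. So $E_1^{n,*}$ is the cohomology of a complex whose term of degree $d$ is the equivariant $H^0$ of the strata of codimension $d$, twisted by their coorientations.

The complex ends in degree $2n$. In degrees $2n-1$ and $2n$, at most one normal factor has odd dimension, so permutations preserve the coorientations. These two terms are therefore $W^{\mathcal E_n}$ and $W^{\mathcal D_n}$.

The differential between them is computed on the normal ball obtained by fixing $c$ and moving the marked points. A counterclockwise circle around a double point crosses the outgoing half-edges from right to left, and the incoming ones from left to right. So the differential is $\pm\delta$. This proves the first assertion.

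The class of $w\in W^{\mathcal D_n}$ is the Thom class of $M_{(2,\dots,2)}$, weighted by $w$. To evaluate its image, forget equivariance and the support $O$, and pull back to a normal ball $B_1\times\dots\times B_n$ of $M_{(3,\dots,3)}$.

The preimage of $U_i$ is the set where the $i$-th coordinate is not the centre of $B_i$. So the value of the iterated connecting homomorphism on the ball is, up to a universal sign, the value of the weighted Thom class on
$$\partial B_1\times\dots\times\partial B_n.$$
No double points lie over $[-1,1]\times\partial D_i$. Hence this product of spheres meets $M_{(2,\dots,2)}$ exactly at the points $(c_\varepsilon;v_1,\dots,v_n)$ appearing in (2). The intersections are transverse, with signs $\varepsilon_1\cdots\varepsilon_n$. The value is therefore (2). ∎

### 5.2. The middle columns

Put $U'_i=\{\kappa_i=0\}$, so that $O=M-\bigcup_iU_i'$.

**Proposition 5.2.** *Let $k<n$, with $k\ge1$ for spherical and planar curves. For spherical and long curves, $E_1^{k,j}=0$ when $j\ge2n$. For planar curves, $E_1^{k,j}=0$ when $j>2n$.*

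*Proof.* Filter the support by $d=\kappa_1+\dots+\kappa_k\le2k$. Put
$$Z_d=\{\kappa_1,\dots,\kappa_k\in\{1,2\},\ \kappa_1+\dots+\kappa_k=d\}.$$
By the Thom isomorphism, the graded pieces are the groups $H^{j-d}_{\Gamma_k}(Z_d\,|\,O\cap Z_d)$, with sign-twisted coefficients.

Apply (MV) on $Z_d$ to the sets $U'_i$ with $i>k$. Put $m=n-k\ge1$. The term indexed by $R\subset\{k+1,\dots,n\}$ is the equivariant cohomology of $Z_d\cap U'_R$, shifted in degree by $r=|R|$. Lemma 4.2 applies with $A=[k]$ and $|N|=m-r$.

For spherical and long curves, the term vanishes above total degree
$$r+(m-r)+\max(r-1,0)\le2m-1.$$
For planar curves, it vanishes above total degree $r+m\le2m$. Adding $d\le2k$ gives the result. ∎

### 5.3. The first column for closed curves

It remains to treat $E_1^{0,j}=H^j_\Gamma(M|O;W^-)$ for spherical and planar curves.

**Proposition 5.3.** *The group $E_1^{0,j}$ vanishes in the following cases:*

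- (a) *spherical curves, $n\ge3$, $j\ge2n-1$;*
- (b) *planar curves, $n\ge2$, $j\ge2n$;*
- (c) *spherical curves, $n=2$, $j=6$;*
- (d) *planar curves, $n=1$, $j=3$.*

*Proof.* By universal coefficients, we may take $W=\mathbb Q$.

For a surface $X$, let $STX$ be its tangent circle bundle, and let $\Lambda(X)$ be the free loop space of $STX$. The space $U'_R$ is a bundle over $\operatorname{Conf}_n(\Omega)$. Its fibre is the space of curves in $\Omega_R=\Omega-\{p_i:i\in R\}$. By Smale's theorem, we may replace it by the bundle $\widehat U_R$ with fibre $\Lambda(\Omega_R)$. These replacements are equivariant and compatible with inclusions. So (MV) computes $H^*_\Gamma(M|O;\mathbb Q^-)$ from the equivariant cohomology of the $\widehat U_R$, shifted in degree by $|R|$.

**Cases (a) and (b).** Let $K_R\subset\widehat U_R$ be the subbundle of constant loops. Since $n\ge2$, a constant loop misses at least one marked point. So the $K_{\{i\}}$ cover $K_\emptyset$, and their augmented Čech complex is acyclic. We may therefore replace each $\widehat U_R$ by the pair $(\widehat U_R,K_R)$.

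We claim that, whenever $\Omega_R$ is noncompact,
$$H^j_{S^1}\big(\Lambda(\Omega_R),ST\Omega_R;\mathbb Q\big)=0\quad\text{for }j\ge2.\tag{4}$$
The space $ST\Omega_R$ is aspherical, with fundamental group $\mathbb Z\times F$ for a free group $F$. The component of contractible loops is equivalent to the space of constant loops, and contributes nothing.

The component of a class $\gamma\ne1$ is a $K(C_\gamma,1)$, where $C_\gamma$ is the centralizer of $\gamma$. An $S^1$-orbit represents $\gamma$, which has infinite order. So the Borel construction of this component is a $K(C_\gamma/\langle\gamma\rangle,1)$. If $\gamma$ lies in the factor $\mathbb Z$, this group is a finite cyclic group times $F$. Otherwise $C_\gamma\cong\mathbb Z^2$, and the quotient is virtually cyclic. In both cases the quotient is virtually free, which proves (4).

In case (b), every $\Omega_R$ is noncompact. The group $SO(2)$ acts freely on $\operatorname{Conf}_n(\mathbb R^2)$. The quotient is homotopy equivalent to $\operatorname{Conf}_{n-2}(\mathbb C-\{0,1\})$, which has cohomological dimension at most $n-2$. By (4) and the Serre spectral sequence, all terms vanish above total degree $|R|+(n-2)+1\le2n-1$.

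In case (a), $SO(3)$ acts freely on $\operatorname{Conf}_n(S^2)$. The quotient is homotopy equivalent to
$$\operatorname{Conf}_n(S^2)/PSL_2(\mathbb C)=\operatorname{Conf}_{n-3}(\mathbb C-\{0,1\}).$$
So the terms with $R\ne\emptyset$ vanish above total degree $|R|+(n-3)+1\le2n-2$.

For $R=\emptyset$, the pair is $(\Lambda(S^2),STS^2)\times\operatorname{Conf}_n(S^2)$. Its contribution is zero if $H^*(\operatorname{Conf}_n(S^2);\mathbb Q)$ contains no sign representation. This is a standard fact, which we verify.

Triangulate $(S^2)^n$ equivariantly, with the diagonals as subcomplexes. Every simplex in a diagonal is fixed pointwise by a transposition. So the cochains of the union of the diagonals contain no sign representation. The sign part of $H_c^*(\operatorname{Conf}_n(S^2);\mathbb Q)$ thus equals that of $H^*((S^2)^n;\mathbb Q)$. The latter is $\bigwedge^nH^*(S^2;\mathbb Q)$, which is zero for $n\ge3$. Since $S_n$ preserves orientation, Poincaré duality finishes case (a).

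**Cases (c) and (d).** It suffices to prove vanishing for $G$ in place of $\Gamma$. Put $\mathbb T=SO(2)\times S^1$, and write $H^*(B\mathbb T;\mathbb Q)=\mathbb Q[x,z]$. The degree-two generators $x$ and $z$ correspond to the first and second factors.

We identify $ST\mathbb C=\mathbb C\times S^1$. Let $\mathcal O_d$ be the $\mathbb T$-orbit of the loop $t\mapsto(e^{idt},e^{idt})$. It is a circle, with stabilizer $\{(-ds,s)\}$. So
$$H^*_{\mathbb T}(\mathcal O_d)=\mathbb Q[z],\qquad x\mapsto-dz.$$
We need three facts.

*(i) We have $H^*_{\mathbb T}(\Lambda(\mathbb C))=\prod_{d\in\mathbb Z}\mathbb Q[z]$, degree by degree.*

Indeed, the components of $\Lambda(\mathbb C)$ are indexed by the degree $d$ of the second coordinate. The inclusion of $\mathcal O_d$ in the $d$-th component is a homotopy equivalence.

*(ii) The restriction $H^j_{\mathbb T}(\Lambda(\mathbb C))\to H^j_{\mathbb T}(\Lambda(\mathbb C^*))$ is an isomorphism for positive even $j$.*

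Each component of $\Lambda(\mathbb C^*)$ is equivalent to an invariant torus of loops
$$t\mapsto(\alpha e^{imt},\beta e^{idt}),\qquad|\alpha|=|\beta|=1.$$
If $m\ne d$, then $\mathbb T$ acts transitively on this torus with finite stabilizers, so there is no rational equivariant cohomology in positive degrees. If $m=d$, the torus is $\mathcal O_d\times S^1$, with trivial action on the second factor. This proves (ii).

*(iii) The restriction $H^6_{\mathbb T}(\Lambda(S^2))\to H^6_{\mathbb T}(\Lambda(\mathbb C))$ is injective.*

This is an instance of localization for affine flag manifolds (compare [KK]), and we give a direct proof. Since $STS^2=SO(3)$, the group $SO(2)$ acts freely on $\Lambda(S^2)$. The quotient is the product of $S^2$ and the based loop space of $SO(3)$. Each of its two components has Poincaré series $(1+t^2)/(1-t^2)$. By the Serre spectral sequence, $H^6_{\mathbb T}$ of each component of $\Lambda(S^2)$ has dimension at most the coefficient of $t^6$ in $(1+t^2)/(1-t^2)^2$. This coefficient is $7$.

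In $H^*_{SO(2)}(\Lambda(S^2))$, the class $x$ is pulled back by evaluation from $H^*_{SO(2)}(SO(3))=H^*(S^2)$. So $x^2$ vanishes there. The Gysin sequence gives $y\in H^2_{\mathbb T}(\Lambda(S^2))$ with $x^2=zy$. On $\mathcal O_d$, the class $y$ must restrict to $d^2z$. Thus the seven classes
$$z^3,\quad z^2x,\quad z^2y,\quad zxy,\quad zy^2,\quad xy^2,\quad y^3$$
restrict to $(-d)^lz^3$, for $l=0,\dots,6$. Each component of $\Lambda(S^2)$ contains the $\mathcal O_d$ for all $d$ of one parity. So on each component these seven classes have linearly independent restrictions. This proves (iii).

For (c), $\operatorname{Conf}_2(S^2)$ is equivariantly equivalent to the space $SO(3)/SO(2)$ of antipodal pairs. So we may fix the marked points at $\infty$ and $0$, and replace $G$ by $\mathbb T$. The terms of total degree $6$ in (MV) are
$$H^6_{\mathbb T}(\Lambda(S^2)),\qquad H^5_{\mathbb T}(\Lambda(\mathbb C))^{\oplus2},\qquad H^4_{\mathbb T}(\Lambda(\mathbb C^*)).$$
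The differential $d_1$ is injective on the first by (iii). The second is zero by (i). The third is in the image of $d_1$ by (ii). This proves (c).

For (d), fix the marked point at $0$. There is an exact sequence
$$H^2_{\mathbb T}(\Lambda(\mathbb C))\to H^2_{\mathbb T}(\Lambda(\mathbb C^*))\to H^3_G(M|O)\to H^3_{\mathbb T}(\Lambda(\mathbb C)).$$
The first map is onto by (ii), and the last group is zero by (i). ∎

## 6. Proofs of the main results

**Proof of Theorem B.** In the cases of part 1, Propositions 5.2 and 5.3 give $E_1^{k,3n-k}=0$ for all $k<n$, since $3n-k>2n$. So the edge map from $E_1^{n,2n}$ is onto. By Proposition 5.1, $\partial$ is onto. It factors through the injection $V_n/V_{n-1}\to\mathcal W_n$, which is therefore an isomorphism.

In the cases of part 2, the same propositions give $E_1^{k,j}=0$ for all $k<n$ and $j\ge2n$. The differentials into position $(n,2n)$ start at positions $(n-r,2n+r-1)$ with $r\ge1$, so they all vanish. The edge map is therefore injective. By Proposition 5.1, $\ker\partial=\operatorname{im}\delta$. ∎

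**Proof of Theorem A.** The invariant $F_n$ has order $n$, by Lemma 2.1 and Nowik's theorem. Let $f\in V_n$ with $n\ge2$. By Theorem B there is $w_n$ with $\partial w_n=f^{(n)}$. Then $f-\langle w_n,\cdot\rangle\in V_{n-1}$. Repeating this gives
$$f=g+\sum_{k=2}^n\langle w_k,\cdot\rangle,\qquad g\in V_1.$$
By Nowik's theorem, $g$ is a linear function of $f^Y+\Phi_1$. So $f=\phi\circ F_n$ for a linear map $\phi$. This map is unique on the span of the image of $F_n$. ∎

**Proof of Corollary C.** For planar and long curves, the same induction continues down to $V_0=W^{\mathcal D_0}$.

For the last assertion, embed $D^2$ in $S^2$. Close each long curve by a fixed embedded arc outside $D^2$, smoothing at the ends. Every stable spherical curve arises in this way up to isotopy, with the closing arc near any chosen simple point. An invariant of order $n$ pulls back to an invariant of order $n$ of long curves, to which the first assertion applies. ∎

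**Remark 6.1 (linear relations).** For $u:\mathcal E_k\to W$, define a function on $\mathcal D_{k-1}$ by
$$\beta u[c,S']=\sum_{v\in S'}\operatorname{div}_vu(c,S').$$
For a long curve, include its two ends in this sum, each with its single half-edge.

If $c$ is stable, then $u[c,S',q]$ is constant as $q$ moves along an edge. So the sum of the divergences over all vertices of $c$ is zero. Summing over $S'$ gives
$$\langle\delta u,c\rangle+\langle\beta u,c\rangle=0.\tag{5}$$
In any linear relation among the coordinates of our universal invariants, the part $w_k$ of highest degree has $\partial w_k=0$. Where Theorem B(2) applies, we can lower that degree by subtracting an identity (5).

So for long curves, the identities (5) generate all linear relations. For spherical curves, the span of the image of $F_n$, for $n\ge2$, is cut out by (5) for $3\le k\le n$, together with the relations satisfied by $F_2$.

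**Remark 6.2 (degree two on the sphere).** For spherical curves with $n=2$ and $W=\mathbb Q$, the space $\ker\partial/\operatorname{im}\delta$ is infinite-dimensional.

Indeed, by Proposition 5.2 and Lemma 3.2, the differential $d_2$ of (3) identifies this space with $H^5_\Gamma(M|O;\mathbb Q^-)$. In the computation of Proposition 5.3(c), total degree $5$ contains
$$H^3_{\mathbb T}(\Lambda(\mathbb C^*))=\prod_{d\in\mathbb Z}\mathbb Q.$$
Exchanging the marked points exchanges $d$ and $-d$, so both isotypic parts are infinite-dimensional. The only possibly nonzero incoming differential starts in the finite-dimensional space $H^4_{\mathbb T}(\Lambda(S^2))$.

We do not list these additional relations explicitly. They are the solutions of $\partial w=0$, with $\partial$ given by (2), and $V_2/V_1$ itself is determined by Theorem B(1).
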